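\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Vector fields on spherical orbifolds]
{Vector fields on spherical orbifolds and representation spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every compact Lie group $G$ and every orthogonal representation $V$, the largest number of linearly independent $G$-invariant vector fields on the unit sphere $S(V)$. For finite $G$, this is the span of the spherical orbifold $S(V)/G$. The answer consists of three families of congruences among the dimensions of the fixed subspaces of $V$. When five, six, or seven fields are sought, there is also a Pontryagin class condition on the seven-dimensional fixed spheres. For connected $G$, we deduce that the maximum is always attained by linear vector fields.
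\end{abstract}

\maketitle


\section{Introduction}
\label{sec-intro}

By the theorems of Hurwitz, Radon, and Adams \cite{adams}, the sphere $S^{n-1}$ carries $m$ pointwise linearly independent vector fields exactly when $\R^n$ is a module over the Clifford algebra $Cl_m$, generated by $m$ anticommuting square roots of $-1$. For orbifolds, the case of a single vector field is understood. Farsi and Seaton \cite{farsiseaton} showed that a closed orbifold has a nonvanishing vector field precisely when, for a suitable group $\Gamma$, all of its $\Gamma$-sectors have Euler-Satake characteristic zero (see also \cite{komiya} for $G$-manifolds). The next problem is to find the {\bf span}, the largest number of linearly independent vector fields, and the basic case is the counterpart of Adams' theorem: what is the span of the {\bf spherical orbifold} $S(V)/G$, where $V$ is an orthogonal representation of a finite group $G$? Phrased in terms of invariant fields on $S(V)$, the question makes sense for every compact Lie group, and it is known as the equivariant vector field problem on spheres.

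Adams' theorem for the fixed spheres $S(V^H)$ gives an upper bound, and actions of $Cl_m$ commuting with $G$ give a lower bound. Neither is sharp in general (see Example \ref{ex-main}).

Free actions were studied by Iwata, Sjerve, Yoshida, and most fully by Becker \cite{becker}, whose method was extended to non-free actions by Kakutani \cite{kakutani}. Namboodiri \cite{namboodiri} posed the problem for compact Lie groups. Under hypotheses on $V$, he reduced it to a question about equivariant $KO$-theory of projective spaces, and he solved it for $2$-groups, groups of odd order, abelian groups, and finite groups acting with enough orbit types. He also showed that, under hypotheses on $V$, the answer depends only on the dimensions of the fixed subspaces. Obiedat \cite{obiedat} later gave a reduction to equivariant $J$-groups that avoids the condition on orbit types. For complex frames, see \cite{onder}.

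Here we solve the problem in closed form, with no hypothesis on $G$ or $V$. For $\F = \R$, $\C$, or $\HH$, let $a_m(\F)$ be the least real dimension of a nonzero module over $Cl_m \otimes_\R \F$. Then $a_{m+8}(\F) = 16\,a_m(\F)$, and the first values are as follows (see \cite{abs}).
\[
\begin{array}{c|cccccccc}
m        & 1 & 2 & 3 & 4 & 5  & 6  & 7  & 8  \\ \hline
a_m(\R)  & 2 & 4 & 4 & 8 & 8  & 8  & 8  & 16 \\
a_m(\C)  & 2 & 4 & 4 & 8 & 8  & 16 & 16 & 32 \\
a_m(\HH) & 4 & 4 & 4 & 8 & 16 & 32 & 32 & 64
\end{array}
\]
Write $d(H) = \dim_\R V^H$ and $WH = N_G(H)/H$, and let $Q_8$ be the quaternion group. A virtual real representation of a finite group $W$ is {\bf string} if the associated stable bundle over $BW$ has a spin structure for which $\frac12 p_1 \in H^4(BW;\Z)$ is zero.

\begin{theorem}
\label{thrm-main}
Let $G$ be a compact Lie group, $V \neq 0$ an orthogonal representation of $G$, and $m \geq 1$. Then $S(V)$ admits $m$ smooth, pointwise linearly independent, $G$-invariant vector fields if and only if the following hold.
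\begin{enumerate}
\item[(i)] $a_m(\R)$ divides $d(H)$ for every closed subgroup $H$.
\item[(ii)] $a_m(\C)$ divides $d(H) - d(K)$ whenever $H \subset K \subset N$ are closed subgroups with $H$ normal in $N$, $N/H \cong \Z_4$, and $|K/H| = 2$.
\item[(iii)] $a_m(\HH)$ divides $d(H) - d(K)$ whenever $H \subset K \subset N$ are closed subgroups with $H$ normal in $N$, $N/H \cong Q_8$, and $|K/H| = 2$.
\item[(iv)] Let $H$ be any isotropy group of $S(V)$ with $d(H) = 8$ and $WH$ finite. If $m = 5$, then $V^H - \lambda$ is string for some character $\lambda : WH \to U(1)$. If $m = 6$ or $7$, then the representation $V^H$ of $WH$ is string.
\end{enumerate}
\end{theorem}

Condition (iv) is empty unless $5 \leq m \leq 7$. We also prove Theorem \ref{thrm-orbifold}, according to which the dimensions of the $\Gamma$-sectors determine the span of a spherical orbifold to within three, and Theorem \ref{thrm-connected}, according to which the Clifford bound is sharp for all connected groups.

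The link between vector fields and fiber homotopy equivalences over projective space goes back to James and Atiyah, and it underlies the equivariant work cited above. We use the stable cohomotopy Euler class as in Crabb \cite{crabb}, localization in the Burnside ring as in tom Dieck \cite{tomdieck}, and a reduction to four families of $2$-groups modeled on Roquette \cite{roquette}. The subquotients $\Z_4$ and $Q_8$ are familiar from the Borel-Smith conditions on dimension functions. To our knowledge, two points are new. One is that (i)--(iii) decide the stable problem for every compact Lie group. The other is an extension argument that needs no fixed points of $G$ and accepts arbitrary frames on the smaller strata. The latter is what allows us to include the strata lying outside the stable range.

Section \ref{sec-def} introduces admissible and $m$-trivial representations, and Section \ref{sec-properties} shows that the two notions agree. Section \ref{sec-obstruction} contains the proofs of Theorem \ref{thrm-main} and its consequences.

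Throughout, groups are compact Lie groups, subgroups are closed, and representations are real, orthogonal, and finite-dimensional. The integer $m \geq 1$ is fixed, and an {\bf $m$-frame} in a Euclidean vector bundle is a family of $m$ continuous orthonormal sections.


\section{Definitions}
\label{sec-def}

\subsection{Admissible Representations}

From the table, we read off the relations
\begin{equation}
\label{eq-table}
\begin{array}{ll}
a_m(\R) \geq m+1, & a_m(\C) = \max\{a_m(\R), \tfrac12 a_m(\HH)\}, \\[4pt]
a_{m+4}(\R) = 2a_m(\HH), \qquad & a_m(\C) \mid a_m(\HH) \mid a_{m+3}(\R).
\end{array}
\end{equation}

\begin{definition}[Admissible and Clifford representations]
A representation $V$ of $G$ is {\bf admissible} if it satisfies (i), (ii), and (iii) of Theorem \ref{thrm-main}. It is {\bf Clifford} if it has a $Cl_m$-module structure commuting with $G$.
\end{definition}

If $V$ is Clifford and $e_1, \ldots, e_m$ are the generators of $Cl_m$, then $x, e_1x, \ldots, e_mx$ are independent for $x \neq 0$, so $S(V)$ has an invariant tangent $m$-frame. Suppose $V_0$ has a right $\F$-module structure commuting with $G$. Since $V_0^j = V_0 \otimes_\F \F^j$,
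\begin{equation}
\label{eq-clifford}
a_m(\F) \mid j\dim_\R \F \quad\Longrightarrow\quad V_0^j \mbox{ is Clifford.}
\end{equation}

\begin{lemma}
\label{lem-admissible}
If two of $V$, $V'$, $V \oplus V'$ are admissible, then so is the third. If $V$ is admissible, then so are the representation $V^H$ of $WH$ and the pullback of $V$ along any homomorphism $f : G' \to G$.
\end{lemma}

\begin{proof}
The conditions are linear in $d$, and subquotients of $WH$ are subquotients of $G$. For the last assertion, let $H \subset K \subset N$ be subgroups of $G'$ as in (ii) or (iii). Every nontrivial subgroup of $N/H$ contains $K/H$. Hence either $N/H \to f(N)/f(H)$ is an isomorphism, and the condition for $V$ applies, or $f(K) = f(H)$, and the difference of dimensions is zero.
\end{proof}

\subsection{Euler Classes and $m$-Trivial Representations}

We work in the $G$-equivariant stable category indexed on a complete universe. For a virtual $G$-vector bundle $\xi$ over a finite $G$-CW pair $(X,Y)$, let $\omega_G(X,Y;\xi)$ be the group of stable $G$-maps from the Thom spectrum $(X,Y)^{-\xi}$ to $S^0$. Its elements are the classes of stable invariant sections of the fiberwise one-point compactification $S^\xi$ that equal $\infty$ over $Y$.

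For an actual bundle $\xi$, the zero section defines the {\bf Euler class} $\gamma(\xi) \in \omega_G(X;\xi)$, which is multiplicative under direct sums. If $s$ is an invariant unit section over $Y$, the rays through $s$ give a homotopy from $0$ to $\infty$ over $Y$, and hence a lift $\gamma(\xi,s) \in \omega_G(X,Y;\xi)$ of $\gamma(\xi)$. This {\bf relative Euler class} is zero exactly when that homotopy extends stably over $X$.

We use the following results from \cite[Chapters III--V]{lms}; see also \cite{tomdieck}.

\begin{enumerate}
\item[(E1)] Let $A(G) = \omega_G(\mathrm{pt};0)$ be the Burnside ring. An element $x$ is determined by the degrees $\deg x^H$ of its fixed point maps, and these take finitely many values. A closed $G$-manifold $X$ has a class $[X] \in A(G)$ with $\deg [X]^H = \chi(X^H)$, and the classes $[G/K]$ generate $A(G)$ additively. Every prime ideal containing $2$ has the form $\{x : \deg x^H \mbox{ is even}\}$ for some $H$.

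\item[(E2)] For $K \subset G$, there is a transfer $\omega_K(X;\xi) \to \omega_G(X;\xi)$, natural in $X$, that sends $1 \in A(K)$ to $[G/K]$.

\item[(E3)] (The tom Dieck splitting.) For pointed $G$-CW complexes $X$, there is a natural isomorphism of stable homotopy groups
\[
\pi_i^G(X) \cong \bigoplus_{(K)} \pi_i\left(EWK_+ \wedge_{WK} (S^{\mathrm{Ad}(WK)} \wedge X^K)\right).
\]
In particular, $\pi_i^G(EG_+ \wedge X) \to \pi_i^G(X)$ is the inclusion of the summand $K = 1$.

\item[(E4)] (Atiyah duality.) The dual of $S(U)_+$ is $S^{1-U} \wedge S(U)_+$.
\end{enumerate}

Let $P^m$ be real projective space with trivial $G$-action, $L$ its tautological line bundle, and $b$ a base point. The fiber $L_b$ is identified with $\R$.

\begin{definition}[$m$-trivial representations]
Let $I(V) \subseteq A(G)$ be the image of the restriction
\[
\omega_G(P^m; V \otimes L - V) \longrightarrow \omega_G(b;0) = A(G).
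\]
This is an ideal. We call $V$ {\bf $m$-trivial} if $1 \in I(V)$.
\end{definition}

An element of the left-hand group is represented by a fiberwise pointed $G$-map
\begin{equation}
\label{eq-fibermap}
f : P^m \times S^{V \oplus Z} \longrightarrow S^{(V \otimes L) \oplus Z}
\end{equation}
for some representation $Z$. As $P^m$ is connected, $f$ is a stable equivalence on every fiber if it is so over $b$. Thus $V$ is $m$-trivial exactly when $V \otimes L$ and $P^m \times V$ are stably $G$-fiber homotopy equivalent. In that case, we may replace the twisting $V \otimes L$ by $V$ in the groups $\omega_G$, naturally for pairs over $P^m$.

\begin{lemma}
\label{lem-trivial}
If two of $V$, $V'$, $V \oplus V'$ are $m$-trivial, then so is the third. The property is preserved by pullback, by passage to the representation $V^H$ of $WH$, and by induction from subgroups of finite index. If $S(V)$ has an invariant tangent $m$-frame, and in particular if $V$ is Clifford, then $V$ is $m$-trivial.
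\end{lemma}

\begin{proof}
Stable fiber homotopy equivalences can be multiplied and inverted, which gives the first assertion. For the second, apply pullback, fixed points, or smash induction to \eqref{eq-fibermap} in each fiber; smash induction carries $S^E$ to $S^{\Ind E}$. Given a frame $v_1, \ldots, v_m$, put $f_t(x) = t_0x + \sum_{i \geq 1} t_iv_i(x)$ for $t \in S^m$. These are $G$-maps $S(V) \to S(V)$ with $f_{-t} = -f_t$, and $f_{(1,0,\ldots,0)}$ is the identity. Their radial extensions form the required fiberwise map.
\end{proof}


\section{Homotopical Properties of Admissible Representations}
\label{sec-properties}

We show that a representation is $m$-trivial if and only if it is admissible. Let $K_\F$ denote the $K$-theory of $\F$-vector bundles.

\begin{lemma}
\label{lem-ktheory}
The group $\widetilde{K}_\F(P^m)$ is cyclic of order $a_m(\F)/\dim_\R\F$, generated by $y_\F = \F \otimes (L-1)$.
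\end{lemma}

\begin{proof}
For $\R$ and $\C$, this is \cite[Theorems 7.3 and 7.4]{adams}. We recall how the quaternionic case follows. The Atiyah-Hirzebruch spectral sequence bounds the order by $2^r$, where $r$ counts the $i \equiv 0,4,5,6 \pmod 8$ with $0 < i \leq m$. This bound is $a_m(\HH)/4$. Conversely, suppose $jy_\HH = 0$ on $P^m$. We have $y_\HH = 0$ on $P^3$, and $P^{m+4}$ is the union of two open sets that deform onto $P^m$ and $P^3$. Hence the product $jy_\HH \otimes_\HH y_\HH = 4j(L-1)^2 = -8j(L-1)$ vanishes in $KO(P^{m+4})$. So $a_{m+4}(\R) = 2a_m(\HH)$ divides $8j$.
\end{proof}

\begin{lemma}
\label{lem-trivialimpliesadmissible}
Every $m$-trivial representation is admissible.
\end{lemma}

\begin{proof}
Let $V$ be $m$-trivial. By Lemma \ref{lem-trivial}, the bundle $d(H)L$ is stably fiber homotopy trivial. The map $\widetilde{KO}(P^m) \to \widetilde{J}(P^m)$ is an isomorphism \cite{adams,adamsJ}, so (i) holds.

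Let $H \subset K \subset N$ be as in (ii) or (iii), with $\F = \C$ or $\HH$ respectively, and put $\Pi = N/H$. The complement $U$ of $V^K$ in $V^H$ is an $m$-trivial representation of $\Pi$ on which the central involution acts by $-1$. Thus $U = \F^j$, with $\Pi \subset \F$ acting by multiplication. We must show that $a_m(\F)$ divides $n = \dim_\R U$. For $m \leq 3$, this follows from (i) and the table. So assume $m \geq 4$ and $n > 0$; then $8 \mid n$ by (i).

A special unitary representation $E$ of real dimension divisible by $8$ has a Bott class $\tau_E$ giving a Thom isomorphism in equivariant $KO$-theory \cite{atiyah}. Up to sign, it complexifies to the complex Bott class. Therefore $\psi^5\tau_E = \rho(E)\tau_E$, where the character of $\rho(E)$ at $g$ is the product of $1 + z + \cdots + z^4$ over the eigenvalues $z$ of $g$.

Let $\sigma$ be the sign representation of $\{\pm1\}$. Then $U \otimes \sigma$ is a special unitary representation of $\Pi \times \{\pm 1\}$, and its Bott class gives a Thom class for $U \otimes L$. Consider the map
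\[
RO(\Pi \times \{\pm1\}) \longrightarrow KO_\Pi(P^m), \qquad \sigma \longmapsto L.
\]
By isotypical decomposition, the target is the sum of the groups $K_{\operatorname{End}(E)}(P^m)$ over the real irreducible representations $E$ of $\Pi$. So the map is onto by Lemma \ref{lem-ktheory}. Since $\Pi \times \{\pm1\}$ has exponent $4$, it follows that $\psi^5$ is the identity on $KO_\Pi(P^m)$.

Choose an equivalence $f$ as in \eqref{eq-fibermap} for $U$, enlarging $Z$ so that it has a Bott class. Then $f^*(\tau_{U \otimes L}\tau_Z) = u\,\tau_U\tau_Z$ for a unit $u$. Applying $\psi^5$ gives
\[
\rho(U \otimes L)\rho(Z) = \rho(U)\rho(Z).
\]
The element $\rho(Z)$ has odd dimension, so it is a unit of the local ring $RO(\Pi)_{(2)}$. Write $\rho(U \otimes \sigma) = \alpha + \beta\sigma$ with $\alpha, \beta \in RO(\Pi)$, so that $\rho(U) = \alpha + \beta$. We conclude that $\beta(L-1) = 0$ after localizing at $2$.

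The character of $\rho(U \otimes \sigma)$ at $(g,\epsilon)$ is $5^{n/2}$ if $\epsilon g = 1$ in $\F$, and is $1$ otherwise. Hence $\beta$ has character $\pm\frac12(5^{n/2}-1)$ at $\pm 1$ and zero elsewhere; that is,
\[
\beta = c\,[\F], \qquad c = \frac{5^{n/2}-1}{2\dim_\R\F}.
\]
Thus $cy_\F = 0$ in the $2$-group $\widetilde{K}_\F(P^m)$. The integers $5^k - 1$ and $4k$ have the same $2$-adic valuation, and therefore so do $c$ and $j$. By Lemma \ref{lem-ktheory}, $a_m(\F)$ divides $n$.
\end{proof}

For the converse, we need a fact about subgroups. Let $O^2(K)$ denote the smallest normal subgroup of $K$ whose index is a finite power of $2$. The trivial group counts as a torus.

\begin{lemma}
\label{lem-parity}
Suppose $K \subset G$ satisfies $\chi(X^K) \equiv \chi(X^G) \pmod 2$ for all closed $G$-manifolds $X$. Then $O^2(K)$ is normal in $O^2(G)$, and the quotient is a torus.
\end{lemma}

\begin{proof}
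Call a subgroup $J$ {\bf good} if $\chi(X^J) \equiv \chi(X^G) \pmod 2$ for all $X$, and $O^2(K)$ is a normal subgroup of $O^2(J)$ with quotient a torus. Then $K$ is good. If a good $J$ has index two in $J'$, then $J'$ is good. Indeed, $O^2(J') = O^2(J)$, and passing to the fixed set of an involution preserves the parity of $\chi$.

Choose a good $J_0$ of maximal dimension. Suppose there is an infinite chain $J_0 \subset J_1 \subset \cdots$ with each index equal to two, and let $J$ be the closure of its union. The group $E = O^2(J_0) = O^2(J_i)$ is normal in $J$, and $J/E$ is the closure of an infinite increasing union of finite $2$-groups. So $\dim J > \dim J_0$, and $\pi_0(J/E)$ is a $2$-group. By Jordan's theorem, the finite subgroups of $J/E$ have abelian normal subgroups of bounded index. Hence there is an $r \geq 1$ such that all $r$th powers in $J/E$ commute, and the identity component $T$ of $J/E$ is a torus. It follows that $O^2(J)$ is the preimage $E J^0$ of $T$, where $J^0$ is the identity component of $J$.

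The connected group $J^0$ acts trivially on the discrete group $\Hom(E,U(1))$. It therefore normalizes $O^2(K)$, which is an intersection of kernels of characters of $E$. So $O^2(K)$ is normal in $O^2(J)$. The quotient is a compact extension of a torus by a torus, and hence a torus. Finally, the decreasing sequence of closed submanifolds $X^{J_i}$ is eventually constant, with value $X^J$. Thus $J$ is good, contradicting the choice of $J_0$.

Consequently, some good $J$ has index two in no subgroup of $G$. Then $WJ$ has no involution, so it is finite of odd order. For $X = G/J$, we find that $\chi(X^G) \equiv \chi(X^J) = |WJ|$ is odd. Hence $X^G \neq \emptyset$, and $J = G$.
\end{proof}

\begin{theorem}
\label{thrm-stable}
A representation of a compact Lie group is $m$-trivial if and only if it is admissible.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem-trivialimpliesadmissible}. Suppose the other fails, and choose an admissible representation $V$ that is not $m$-trivial, with $\dim V$ minimal over all groups. By Lemmas \ref{lem-admissible} and \ref{lem-trivial}, we may assume that $G$ acts faithfully. Descending chains of subgroups terminate, so we may also assume that $V$ is $m$-trivial for every proper subgroup. By \eqref{eq-clifford}, $G \neq 1$.

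\medskip
\noindent{\it Step 1. If $A$ is normal in $G$ and $B \neq 1$ is normal in $A$, then $V^B = 0$.}

Otherwise, some irreducible $A$-summand of $V$ has nontrivial kernel. The kernels of the irreducible $A$-summands form a finite set permuted by $G$. Replace $B$ by a maximal nontrivial member of this set. Then $N = N_G(B)$ has finite index, and $V^B$ is the sum of the $A$-isotypical components with kernel exactly $B$. The subspaces $gV^B$, for $gN \in G/N$, are therefore independent, and their sum is a subrepresentation $V' \cong \Ind_N^G V^B$.

By faithfulness, $\dim V^B < \dim V$. So the admissible representation $V^B$ of $N$ is $m$-trivial. Then $V'$ is $m$-trivial by Lemma \ref{lem-trivial}, and admissible by Lemma \ref{lem-trivialimpliesadmissible}. Its complement is admissible and of smaller dimension than $V$, and hence $m$-trivial. Thus $V$ is $m$-trivial, a contradiction. Note in particular that $V^G = 0$.

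\medskip
\noindent{\it Step 2. The ideal $I(V)$ is contained in $\mathfrak{p} = \{x \in A(G) : \deg x^G \mbox{ is even}\}$.}

All $d(H)$ are even, so by (E1) the map $S^V \to S^V$ induced by $-1$ is stably the identity. The Atiyah-Hirzebruch spectral sequence for $\omega_G(P^{2m},b;V \otimes L - V + \R)$ therefore has untwisted coefficients. Reduced cohomology of $P^{2m}$ with any untwisted coefficients is killed by $2$, so this group is killed by a power of $2$. The exact sequence of $(P^{2m},b)$, followed by restriction to $P^m$, shows that $I(V)$ contains a power of $2$.

By (E2) and the choice of $G$, the ideal $I(V)$ also contains $[G/K]$ for each proper subgroup $K$. By (E1), every $x \in A(G)$ is then congruent modulo $I(V)$ to the integer $\deg x^G$. If this integer were odd for some $x \in I(V)$, we would have $1 \in I(V)$.

\medskip
\noindent{\it Step 3. The group $O^2(G)$ is a torus.}

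Let $K_1, \ldots, K_s$ represent the conjugacy classes of isotropy groups of $S(V)$. Suppose that for each $i$, some $x_i \notin \mathfrak{p}$ restricts to zero in $A(K_i)$, and let $x = x_1 \cdots x_s$. The sphere $S(V)$ is a finite $G$-CW complex \cite{illman}, so by induction over its cells, a power $x^r$ annihilates the last group in the exact sequence
\[
\omega_G(P^m; V \otimes L - V) \stackrel{\gamma(V)}{\longrightarrow} \omega_G(P^m; V \otimes L) \longrightarrow \omega_G(S(V) \times P^m; V \otimes L).
\]
Hence $x^r\gamma(V \otimes L) = y\,\gamma(V)$ for some $y$. Restrict to $b$ and take $G$-fixed points. Since $V^G = 0$, both Euler classes become the identity of $S^0$. So $y|_b \in I(V)$ has odd degree $(\deg x^G)^r$ on the $G$-fixed points, contradicting Step 2.

Thus for some $i$, the kernel of $A(G) \to A(K_i)$ lies in $\mathfrak{p}$. By (E1), $A(K_i)$ is integral over $\Z$, so by the lying-over theorem, $\mathfrak{p}$ is the preimage of a prime ideal of $A(K_i)$. By (E1) again, there is a $K \subseteq K_i$ with $\deg z^K \equiv \deg z^G \pmod 2$ for all $z \in A(G)$. Lemma \ref{lem-parity} shows that $O^2(K)$ is normal in $O^2(G)$ with quotient a torus. But $O^2(K)$ fixes $V^{K_i} \neq 0$, so it is trivial by Step 1.

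\medskip
\noindent{\it Step 4. The possibilities for $G$ and $V$.}

By Step 1, each abelian normal subgroup of $G$ acts freely on $S(V)$, so it is finite cyclic or a circle. Let $T = O^2(G)$.

Suppose $T \neq 1$, so that $T$ is a circle. If its centralizer $C$ were larger than $T$, then $C/T$ would contain a central subgroup of order two of the $2$-group $G/T$. Its preimage would be an abelian normal subgroup properly containing $T$, which is impossible. So $C = T$, and $G$ is $U(1)$, $O(2)$, or the normalizer $Pin(2)$ of $U(1)$ in $Sp(1)$. As $T$ acts freely, $V = V_0^j$, where $V_0$ is $\C$, $\R^2$, or $\HH$ respectively.

Suppose $T = 1$. A finite $2$-group whose abelian normal subgroups are cyclic is cyclic, dihedral, generalized quaternion, or semidihedral \cite[Theorem 5.4.10]{gorenstein}. If $|G| = 2$, then $V = V_0^j$ with $V_0$ the sign representation. Otherwise, let $C$ be a cyclic subgroup of maximal order. It has index at most two and acts freely on $S(V)$. So $V$ is a sum of irreducible representations $V_\lambda$, say $j$ of them, indexed by faithful characters $\lambda$ of $C$. In the cyclic and dihedral cases, $V_\lambda$ is $\C$, with $C$ acting through $\lambda$ and a fixed reflection acting by conjugation. In the other two cases, $V_\lambda = \Ind_C^G \lambda$.

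Any faithful character $\mu$ equals $\lambda^k$ for an odd $k > 0$. The map $z \mapsto z^k$, or its smash induction, is a pointed $G$-map $S^{V_\lambda} \to S^{V_\mu}$ that fixes $0$ and commutes with $-1$. Let $V_0$ be one of the $V_\lambda$. In every case, we now have pointed $G$-maps
\begin{equation}
\label{eq-powermaps}
S^V \longrightarrow S^{V_0^j} \longrightarrow S^V
\end{equation}
that commute with $-1$ and are the identity on the $G$-fixed set $S^0$.

\medskip
\noindent{\it Step 5. The contradiction.}

We check, using \eqref{eq-clifford} and the admissibility of $V$, that $V_0^j$ is Clifford.
\begin{itemize}
\item If $|G| = 2$, then $j = d(1)$. If $G$ is dihedral or $O(2)$, then $j = d(\langle s\rangle)$ for a reflection $s$. So (i) gives $a_m(\R) \mid j$.
\item If $G$ is cyclic of order at least $4$ or $U(1)$, then $V_0 = \C$, and (ii) for $\Z_4 \subset G$ gives $a_m(\C) \mid 2j$.
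\item If $G$ is generalized quaternion or $Pin(2)$, then $V_0 = \HH$, and (iii) for $Q_8 \subset G$ gives $a_m(\HH) \mid 4j$.
\item If $G$ is semidihedral, then $V_0 = \C^2$. An involution $s \notin C$ has $d(\langle s\rangle) = 2j$, so $a_m(\R) \mid 2j$. Also $Q_8 \subset G$, so $a_m(\HH) \mid 4j$. By \eqref{eq-table}, $a_m(\C) \mid 2j$.
\end{itemize}
Hence $V_0^j$ is $m$-trivial. Precompose a trivialization with the first map in \eqref{eq-powermaps}, and postcompose it with the fiberwise map $S^{V_0^j \otimes L} \to S^{V \otimes L}$ induced by the second. This gives $x \in I(V)$ with $\deg x^G = 1$, contradicting Step 2.
\end{proof}


\section{The Congruences and Pontryagin Classes as Complete Obstructions}
\label{sec-obstruction}

We now pass from stable equivalences to vector fields. Theorem \ref{thrm-main} is proven in Subsection \ref{subsec-spheres}, and its consequences in Subsection \ref{subsec-consequences}. We first record two lemmas of classical obstruction theory. The first is a relative form of a criterion in \cite{crabb}. The second concerns only free actions (compare \cite{becker}).

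\begin{lemma}
\label{lem-metastable}
Let $\ell \geq 2m+1$, and let $(X,Y)$ be a finite $W$-CW pair whose cells outside $Y$ are of the form $W \times D^i$ with $i \leq \ell$. Let $\xi$ be a Euclidean $W$-vector bundle of rank $\ell$ over $X$, and $v$ an invariant $m$-frame over $Y$. Regard $v$ as a unit section of $\xi \otimes L = \Hom(L,\xi)$ over $Y \times P^{m-1}$. If
\[
\gamma(\xi \otimes L, v) \in \omega_W\left((X,Y) \times P^{m-1}; \xi \otimes L\right)
\]
is zero, then $v$ extends to an invariant $m$-frame over $X$.
\end{lemma}

\begin{proof}
Suppose the class vanishes after suspension by the representation $Z$. For $x \in X$, let $N_x$ be the space of homotopies from $0$ to $\infty$ through sections of the bundle $\Omega^Z S^{(\xi_x \otimes L) \oplus Z}$ over $P^{m-1}$. There are maps of $W$-bundles over $X$ with fibers
\[
\{m\mbox{-frames in } \xi_x\} \longrightarrow \{\mbox{odd maps } S^{m-1} \to S(\xi_x)\} \longrightarrow N_x.
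\]
By hypothesis, the image of $v$ extends to an invariant section of the last bundle.

Nonequivariantly, the first map is $(2\ell - 2m - 1)$-connected by the theorem of Haefliger and Hirsch \cite[Section 1]{haefligerhirsch}. The second is obtained by taking sections over $P^{m-1}$ of a map that is fiberwise $(2\ell-3)$-connected by Freudenthal's theorem. It is thus $(2\ell - m - 2)$-connected. Since $\ell \geq 2m+1$, the composite is $\ell$-connected. Invariant sections over $W \times D^i$ are just sections over $D^i$, so we can deform the section into an $m$-frame, one cell at a time and relative to $Y$.
\end{proof}

\begin{lemma}
\label{lem-seven}
Let the finite group $W$ act freely on $S(U)$, where $\dim U = 8$, and let $M = S(U)/W$. The span of $M$ is $4$, $5$, or $7$. It is at least $5$ if and only if $U - \lambda$ is string for some $\lambda : W \to U(1)$, and it is $7$ if and only if $U$ is string.
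\end{lemma}

\begin{proof}
The manifold $M$ is orientable, so its span is not $6$. The bundle $TM \oplus \R$ is associated to $U$, and $M \to BW$ is an isomorphism on cohomology in degrees at most $6$. Since $BString$ is $7$-connected, a stable bundle over $M$ is trivial exactly when it has a spin structure with $\frac12p_1 = 0$.

Stably isomorphic bundles of rank $7$ over $M$ are isomorphic. Indeed, by dimension they are the complements of two unit sections of one bundle of rank $8$. We may assume that the sections agree on the $6$-skeleton. As $\pi_7(SO(8)) \to \pi_7(S^7)$ is onto, an automorphism supported in the $7$-cells carries one section to a section homotopic to the other. Hence $M$ has span at least $k$ exactly when $TM$ is stably isomorphic to a bundle of rank $7-k$. Oriented plane bundles over $M$ are classified by $H^2(M;\Z) = \Hom(W,U(1))$, so the criteria for $5$ and $7$ follow.

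It remains to find four fields. The Sylow subgroups $S$ of $W$ are cyclic or generalized quaternion, so they embed in $SU(2)$. By the Gysin sequence, $c_2$ of any such embedding generates $H^4(BS;\Z)$. Let $S$ be a Sylow $2$-subgroup. In the cyclic case, $U|_S$ is a sum of four faithful characters, with total Stiefel-Whitney class $(1+x)^4$ where $\deg x = 2$. In the quaternion case, it is a sum of two embeddings in $SU(2)$, with total class $(1+y)^2$ where $\deg y = 4$. Hence $w_2(U) = w_4(U) = 0$. So $M$ is spin, and $\frac12p_1(M)$, which reduces to $w_4$, is divisible by $2$.

Next, every element of $H^4(M;\Z)$ is $c_2$ of an $SU(2)$-bundle. Since $Sp/Sp(1)$ is $6$-connected, it suffices to see that $c_2 : [M,BSp] \to H^4(M;\Z)$ is onto. Up to sign, this map is induced by the first Postnikov map of the infinite loop space $BSp$, so it is additive and commutes with transfers. It is onto for each of the covers $S(U)/S$, and the transfers from these covers generate the finite group $H^4(M;\Z)$.

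Choose an $SU(2)$-bundle $E$ with $-2c_2(E) = \frac12p_1(M)$. Its adjoint bundle is spin of rank $3$, with $\frac12p_1 = -2c_2(E)$. It is therefore stably isomorphic to $TM$.
\end{proof}

\subsection{Representation Spheres}
\label{subsec-spheres}

The necessity of the conditions in Theorem \ref{thrm-main} is Lemma \ref{lem-necessary}. For sufficiency, we build a frame one orbit type at a time. Claim \ref{clm-base} treats the fixed spheres of small dimension, and Claim \ref{clm-step} extends a frame over each of the others.

We will use the following observation. If (i) holds and $H$ is an isotropy group of $S(V)$, then any subgroup $K \supsetneq H$ has $V^K \neq V^H$, so that
\begin{equation}
\label{eq-gap}
d(K) \leq d(H) - a_m(\R) \leq d(H) - m - 1.
\end{equation}
In particular, if $d(H) = a_m(\R)$, then every point of $S(V^H)$ has isotropy group $H$, and $WH$ acts freely on $S(V^H)$.

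\begin{lemma}
\label{lem-necessary}
If $S(V)$ admits $m$ linearly independent invariant vector fields, then conditions {\rm (i)--(iv)} hold.
\end{lemma}

\begin{proof}
We may take the fields to be orthonormal. Then $V$ is admissible by Lemmas \ref{lem-trivial} and \ref{lem-trivialimpliesadmissible}. In the situation of (iv), we have $d(H) = 8 = a_m(\R)$, so $WH$ acts freely on $S(V^H)$. Invariant fields are tangent to $S(V^H)$ and descend to the quotient, so Lemma \ref{lem-seven} gives (iv).
\end{proof}

\begin{claim}[Base Case]
\label{clm-base}
Assume {\rm (i)--(iv)}, and let $H$ be an isotropy group of $S(V)$ with $d(H) < 2m+2$. Then every point of $S(V^H)$ has isotropy group $H$, and $S(V^H)$ has a $WH$-invariant tangent $m$-frame.
\end{claim}

\begin{proof}
Put $U = V^H$, $W = WH$, and $n = \dim U$. By (i) and \eqref{eq-table}, $n = a_m(\R)$, which gives the first assertion. The table shows that $m \leq 8$, so $n$ is $2$, $4$, $8$, or $16$.

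A group of positive dimension acting freely on a sphere is $U(1)$, $Pin(2)$, or $Sp(1)$ \cite[Theorem III.8.5]{bredon}. If $W$ is one of these, its maximal torus acts with weights $\pm1$. So $U$ is a multiple of $\C$ in the first case and of $\HH$ in the others. By (ii) or (iii) and \eqref{eq-clifford}, $U$ is Clifford.

Now let $W$ be finite and $M = S(U)/W$. If $n \leq 4$, then $M$ is an orientable manifold of dimension $1$ or $3$, and so is parallelizable. If $n = 8$, we apply Lemma \ref{lem-seven} and (iv).

Finally, let $n = 16$, so that $m = 8$. By (ii), $W$ has no element of order $4$. Its only possible involution is $-1$, so its Sylow $2$-subgroup $S$ lies in $\{\pm1\}$. Then $M' = S(U)/S$ is $S^{15}$ or $P^{15}$, and it carries eight independent linear fields. The covering $M' \to M$ is regular of odd degree. Its deck transformations come from $SO(16)$, so they are homotopic to the identity. By transfer, the covering is an isomorphism on cohomology with coefficients in any finite abelian $2$-group.

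The bundle of tangent $8$-frames of $M$ has connected structure group and simply connected fiber $F = SO(15)/SO(7)$. With coefficients in $\Z[\frac12]$, this fiber has the homology of $S^{15} \times S^{19} \times S^{23} \times S^{27}$. So $\pi_i(F)$ is a finite $2$-group for $i \leq 14$. Replace $M$ by the mapping cylinder of the covering. The obstruction groups $H^{i+1}(M,M';\pi_i(F))$ vanish for $i \leq 14$. Hence the frame over $M'$ extends over the relative $15$-skeleton, which contains the original manifold $M$.
\end{proof}

\begin{claim}[Induction Step]
\label{clm-step}
Let $V$ be admissible, and let $H$ be an isotropy group of $S(V)$ with $d(H) \geq 2m+2$. Let $Y \subset S(V^H)$ be the set of points whose isotropy group is larger than $H$. Then every $WH$-invariant $m$-frame in $TS(V^H)|_Y$ extends to a $WH$-invariant tangent $m$-frame on $S(V^H)$.
\end{claim}

\begin{proof}
Put $U = V^H$, $W = WH$, $n = \dim U$, $X = S(U)$, and $\xi = TX$, so that $\xi \oplus \R = X \times U$. Give $S(V)$ a finite $G$-CW structure. A cell $G/K \times D^i$ has $i \leq d(K) - 1$, and $(G/K)^H$ is a finite union of $W$-orbits \cite[Corollary II.5.7]{bredon}. So $(X,Y)$ is a finite $W$-CW pair. Its cells outside $Y$ are free, of dimension at most $n-1$. By \eqref{eq-gap}, the cells of $Y$ have dimension at most $n-m-2$.

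By Lemma \ref{lem-metastable}, it suffices to show that $\gamma(\xi \otimes L,v) = 0$ for the given frame $v$. Choose the hyperplane $P^{m-1} \subset P^m$ to miss $b$. Then $(P^m,b)$ is the Thom space of $L$ over $P^{m-1}$, and $(\xi \otimes L) \oplus L = U \otimes L$. We obtain maps
\[
\begin{array}{rcl}
\omega_W\left((X,Y) \times P^{m-1}; \xi \otimes L\right)
&\cong& \omega_W\left((X,Y) \times (P^m,b); U \otimes L\right) \\[4pt]
&\stackrel{\alpha}{\longrightarrow}& \omega_W\left((X,Y) \times P^m; U \otimes L\right) \\[4pt]
&\stackrel{\beta}{\longrightarrow}& \omega_W\left(X \times P^m; U \otimes L\right).
\end{array}
\]
The composite forgets $Y$ and applies the Gysin map of $P^{m-1} \subset P^m$. On a class restricted from $X \times P^m$, this Gysin map is multiplication by $\gamma(L)$. So the image of $\gamma(\xi \otimes L,v)$ is $\gamma(\xi \otimes L)\gamma(L) = \gamma(U \otimes L)$, which does not depend on $v$. We show that $\alpha$ and $\beta$ are injective and that this image is zero.

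By Lemma \ref{lem-admissible} and Theorem \ref{thrm-stable}, $U$ is $m$-trivial, so we may replace the twisting $U \otimes L$ by $U$. Then $\alpha$ is injective because $b$ is a retract of $P^m$.

Let $B$ be the dual of $P^m_+$, and put $E = S^U \wedge B$. The spectrum $B$ is a desuspension of a finite complex with trivial action, so (E3) applies to its smash product with any $W$-complex. Its cells have dimensions $-m, \ldots, 0$. The map $\beta$ is identified with the bottom arrow in the diagram of stable maps
\[
\begin{array}{ccc}
[X_+/Y_+,\, EW_+ \wedge E]^W & \longrightarrow & [X_+,\, EW_+ \wedge E]^W \\[3pt]
\downarrow && \downarrow \\[3pt]
{[X_+/Y_+,\, E]^W} & \stackrel{\beta}{\longrightarrow} & [X_+,\, E]^W .
\end{array}
\]
The left arrow is bijective, since $X_+/Y_+$ is built from free cells and $EW_+ \wedge E \to E$ is a nonequivariant equivalence. By (E3), $\pi_i^K(EW_+ \wedge E) = 0$ for all $K \subset W$ and $i < n-m$. The cells of $\Sigma Y_+$ have dimension at most $n-m-1$, so $[\Sigma Y_+, EW_+ \wedge E]^W = 0$, and the top arrow is injective. By (E4), the right arrow is
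\[
\pi_0^W(EW_+ \wedge \Sigma X_+ \wedge B) \longrightarrow \pi_0^W(\Sigma X_+ \wedge B),
\]
which is injective by (E3). Hence $\beta$ is injective.

Lastly, $\gamma(U \otimes L)$ is pulled back from $P^m$, so it is the pullback to $X$ of an element $z \in \pi_0^W(S^U \wedge B)$. Split this group by (E3). If $U^K \neq 0$, then $\dim U^K \geq m+1$ by (i), so the summand indexed by $K$ is zero. If $U^K = 0$, then $S^0 \to S^U$ induces an isomorphism on that summand. Therefore $z$ comes from $\pi_0^W(B)$. The composite $X_+ \to S^0 \to S^U$ is null, so $z$ pulls back to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-main}]
Necessity is Lemma \ref{lem-necessary}. Assume (i)--(iv). List the conjugacy classes $(H_1), \ldots, (H_s)$ of isotropy groups of $S(V)$ so that each group precedes its proper subgroups. Let $X_i$ be the closed invariant set of points having one of the first $i$ orbit types, with $X_0 = \emptyset$.

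Suppose we have an invariant $m$-frame $v$ in $TS(V)$ over $X_{i-1}$, and put $H = H_i$. The set $Y = X_{i-1} \cap S(V^H)$ consists of the points of $S(V^H)$ with isotropy group larger than $H$. Over $Y$, the frame is fixed by $H$, and so is tangent to $S(V^H)$. It extends $WH$-invariantly over $S(V^H)$, by Claim \ref{clm-step} if $d(H) \geq 2m+2$, and by Claim \ref{clm-base} otherwise, when $Y$ is empty.

Define $v(gx) = g\,v(x)$ for $g \in G$ and $x \in S(V^H)$. This is well defined, because an element carrying one point with isotropy group $H$ to another normalizes $H$. It is continuous, because $X_i$ is a quotient of the compact space $X_{i-1} \sqcup (G \times S(V^H))$. By induction, we obtain an invariant $m$-frame on $X_s = S(V)$. Approximating it uniformly by smooth fields and averaging over $G$ gives smooth invariant fields that are still independent.
\end{proof}

The following examples show that the two bounds of the introduction can fail to be sharp, and that (iv) cannot be expressed in terms of $d$.

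\begin{example}
\label{ex-main}
Let $Q_8$ act on $\HH^4$ by multiplication. Adams' bound is $8$, but (iii) requires $a_m(\HH) \mid 16$. The span of $S^{15}/Q_8$ is $5$.

Let $G = \Z_7 \rtimes \Z_3$ be nonabelian, and let $V$ be the sum of four copies of a three-dimensional complex irreducible representation. The isotropy groups of $S(V)$ are $1$ and the conjugates of $\Z_3$. We have $d(1) = 24$, $d(\Z_3) = 8$, and $W\Z_3 = 1$. So the singular orbifold $S^{23}/G$ has span $7$. The commutant of $G$ is the algebra of complex $4 \times 4$ matrices, so Clifford modules account for only five fields.

The lens space $S^7/\Z_5$ with weights $(k_1, \ldots, k_4)$ has $p_1 = \sum k_i^2$ in $H^4 \cong \Z_5$. Its span is $7$, $5$, or $4$ according as this sum is zero, a nonzero square, or a nonsquare. The weights $(1,1,2,2)$, $(1,1,1,1)$, and $(1,1,1,2)$ realize the three cases with the same function $d$.
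\end{example}

\subsection{Spherical Orbifolds and Connected Groups}
\label{subsec-consequences}

Let $G$ be finite and $Q = S(V)/G$. Let $\Gamma$ be a finitely generated group that {\bf covers the local groups} of $Q$ in the sense of \cite{farsiseaton}, i.e. surjects onto every subgroup of every isotropy group. The $\Gamma$-sectors of $Q$ are the components of the orbifolds $S(V^H)/C_G(H)$, where $H$ is the image of a homomorphism $\Gamma \to G$. Their dimensions are therefore exactly the numbers $d(H)-1$ with $d(H) > 0$.

\begin{theorem}
\label{thrm-orbifold}
Let $m_0$ be the least span of a sphere having the dimension of a $\Gamma$-sector of the spherical orbifold $Q$. Then
\[
m_0 - 3 \leq \operatorname{span} Q \leq m_0 .
\]
If $m = 1$ or $m \equiv 2,3,4 \pmod 8$, then $Q$ has $m$ independent vector fields if and only if $m \leq m_0$. In particular, $Q$ has two such fields if and only if it has three, if and only if all sectors have dimension $3$ modulo $4$. It has four if and only if all sectors have dimension $7$ modulo $8$.
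\end{theorem}

\begin{proof}
Condition (i) says that $m \leq m_0$. Suppose $1 \leq m \leq m_0 - 3$. Then $a_{m+3}(\R)$ divides every $d(H)$, which gives (i)--(iii) by \eqref{eq-table}. If also $m \geq 5$, then $16$ divides every $d(H)$, so (iv) is empty.

For $m \equiv 2,3,4 \pmod 8$, the three numbers $a_m(\F)$ agree, so (i) implies the other conditions. The same is true for $m = 1$, since $a_1(\C) = a_1(\R)$ and the difference in (iii) is always divisible by $4$.
\end{proof}

Both inequalities are sharp, by the trivial group and Example \ref{ex-main}. For connected groups, the classical description by Clifford modules holds unchanged.

\begin{theorem}
\label{thrm-connected}
Let $G$ be connected and $V = \bigoplus_i V_i^{j_i} \neq 0$, where the $V_i$ are distinct real irreducible representations with endomorphism algebras $\F_i$. Then $S(V)$ admits $m$ linearly independent invariant vector fields if and only if $a_m(\F_i)$ divides $j_i\dim_\R\F_i$ for each $i$. In this case, $V$ is Clifford.
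\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq-clifford}. Conversely, let $V$ be admissible. It is enough to prove the divisibility for one isotypical summand. That summand is then Clifford, and hence admissible, so we may remove it and use induction. If $V^G \neq 0$, we apply (i) with $H = G$.

Otherwise, fix a maximal torus $T$ and a Weyl-invariant inner product. Let $\lambda \neq 0$ be a dominant weight of $V \otimes \C$ of maximal norm. It is the highest weight of every complex irreducible constituent in which it occurs. So $\pm\lambda$ occur in just one $V_i \otimes \C$; write $j = j_i$ and $\F = \F_i$. Regarding $\lambda$ as a character of $T$, put $H = \ker\lambda$ and $K = \lambda^{-1}(\pm1)$. No weight $k\lambda$ with $|k| \geq 2$ occurs, so
\[
V^H = V^T \oplus E^j, \qquad V^K = V^T,
\]
where $E \subset V_i$ has weights $\pm\lambda$. It has dimension $2$ if $\F = \R$ or $\C$, and dimension $4$ if $\F = \HH$. If $\F = \C$, then (ii) for $\Z_4 \subset T/H$ gives $a_m(\C) \mid 2j$.

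If $\F \neq \C$, the complex irreducible representation with highest weight $\lambda$ is self-dual. So a representative $w$ of the longest element of the Weyl group sends $\lambda$ to $-\lambda$, and $\langle T,w\rangle/H$ is $O(2)$ or $Pin(2)$. The invariant bilinear form is nondegenerate on the sum of the two weight spaces for $\pm\lambda$. It is symmetric if $\F = \R$ and alternating if $\F = \HH$. So the group is $O(2)$ in the first case and $Pin(2)$ in the second. In the first case, $w$ reflects $E$, so $j = d(\langle H,w\rangle) - d(\langle K,w\rangle)$ is divisible by $a_m(\R)$. In the second, (iii) for $Q_8 \subset Pin(2)$ gives $a_m(\HH) \mid 4j$.
\end{proof}


\end{document}
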